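\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newenvironment{subproof}{\begin{proof}[Proof of Claim]\renewcommand\qedsymbol{$\triangle$}}{\end{proof}}

\newcommand{\Mm}{\mathcal M}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Ff}{\mathcal F}
\newcommand{\del}{\backslash}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[The size and number of excluded minors]
{The size and number of excluded minors for classes of graphical matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Funk and Mayhew proved that the classes of frame, lifted-graphic, and quasi-graphic matroids each have finitely many excluded minors of any given rank $r$, by showing that these have $r^{O(r^2)}$ elements.
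We show that they have at most $224r$ elements.
For frame and for lifted-graphic matroids this is best possible up to the constant, and the number of excluded minors of rank $r$ is $2^{2^{\Theta(r)}}$.
For both of these classes we also construct excluded minors with branch-width linear in their rank, which disproves two conjectures of Chen and Geelen.
\end{abstract}

\maketitle

A \emph{frame matroid} is a restriction of a matroid having a basis whose fundamental circuits all have at most three elements.
A matroid is \emph{lifted-graphic} if it has a single-element extension in which contracting the new element leaves a graphic matroid.
Both classes are minor-closed and contain the graphic matroids \cite{Z2}.
Both lie inside the minor-closed class of \emph{quasi-graphic} matroids of Geelen, Gerards, and Whittle \cite{GGW}, which is defined in Section \ref{sec:prelim}.

Chen and Geelen \cite{CG} found infinitely many excluded minors for each of the first two classes; their examples of rank $r$ have $2r$ elements.
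DeVos, Funk, and Pivotto \cite{DFP} studied the excluded minors of connectivity two for frame matroids, and Chen \cite{Chen} showed that just two excluded minors for quasi-graphic matroids are 9-connected.
Funk and Mayhew \cite{FM} proved that each of the three classes has finitely many excluded minors of each rank $r$.
Their bounds on the number of elements are $5r^{5r^2+2}$, $3r^{6r^2+2}$, and $(3r^2)^{12r^2+2}$, respectively.
We know of no better bounds for these classes, although a quadratic bound is part of the proof that bicircular matroids have finitely many excluded minors \cite{DFGR}.

Our first theorem gives a linear bound.

\begin{mainthm} \label{thm:upper}
An excluded minor of rank $r$ for the class of frame matroids, of lifted-graphic matroids, or of quasi-graphic matroids has at most $224r$ elements.
\end{mainthm}

For the first two classes we can also say how many excluded minors there are, and how complicated they can be.

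\begin{mainthm} \label{thm:count}
Let $\Mm$ be the class of frame matroids or the class of lifted-graphic matroids.
For all sufficiently large $r$, the number of non-isomorphic excluded minors of rank $r$ for $\Mm$ lies between $2^{2^{r/2-38}}$ and $2^{2^{10r}}$.
\end{mainthm}

\begin{mainthm} \label{thm:width}
Let $\Mm$ be the class of frame matroids or the class of lifted-graphic matroids.
There is a constant $c>0$ such that, for all sufficiently large $r$, some excluded minor of rank $r$ for $\Mm$ has at least $3r-9$ elements and branch-width at least $cr$.
\end{mainthm}

Chen and Geelen expected the excluded minors for these two classes to be highly structured, and conjectured that they have bounded branch-width \cite[Conjectures 1.3 and 1.4]{CG}.
Theorem \ref{thm:width} disproves both conjectures.
Its two lower bounds have the right order of growth, since Theorem \ref{thm:upper} bounds the branch-width as well as the size.

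We do not determine the best constant in Theorem \ref{thm:upper}.
Nor do we settle the third conjecture of Chen and Geelen \cite[Conjecture 1.5]{CG}, that quasi-graphic matroids have finitely many excluded minors altogether.
The matroids we construct are all quasi-graphic.

\section{Preliminaries} \label{sec:prelim}

We follow Oxley \cite{Oxley} for matroid terminology.
A \emph{line} is a rank-2 flat, and a \emph{link} is an edge with two distinct ends.
We often identify a subgraph with its edge set, and we write $X+e$ for $X\cup\{e\}$.
Subgraphs are \emph{disjoint} if they share no vertex.

\subsection{Quasi-graphic matroids}
A graph $G$ with edge set $E(M)$ is a \emph{framework} for the matroid $M$ if
\begin{enumerate}[(F1)]
\item $r(E(J))\le |V(J)|$ for each component $J$ of $G$;
\item for each vertex $v$, the flat $H_v=\cl(E(G-v))$ contains no link incident with $v$; and
\item no circuit of $M$ forms a subgraph with three or more components.
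\end{enumerate}
The quasi-graphic matroids are the matroids with a framework.
The following facts are proved in \cite[Sections 2--4]{GGW}.
\begin{itemize}
\item If $G$ is connected and $|E(M)|\ge4$, then (F1) and (F2) imply (F3).
\item Each subgraph of a framework $G$ is a framework for the corresponding restriction. If $f$ is a link, then $G/f$ is a framework for $M/f$.
\item Forests are independent. So a cycle is either a circuit or independent, and we call it \emph{balanced} or \emph{unbalanced} accordingly. No theta subgraph has exactly two balanced cycles.
\item A \emph{bracelet} is a union of two disjoint unbalanced cycles. Every circuit is a balanced cycle, or a bracelet, or else contains no balanced cycle and is a theta, \emph{tight handcuffs} (two cycles sharing one vertex), or \emph{loose handcuffs} (a bracelet with a minimal path joining its cycles).
\item If $M$ is 3-connected with at least four elements, and $G$ has no isolated vertex, then $G$ is connected or has two components, one of which is a single loop.
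\end{itemize}

A subgraph is \emph{balanced} if all its cycles are.
Let $\rho$ be the rank function of the cycle matroid $M(G)$.
The facts above imply that $r(X)\ge\rho(X)$, with equality exactly when $X$ is balanced, and that $r(X)=|V(X)|$ when $X$ is connected and unbalanced.
In particular, a balanced set spans only balanced sets.
Also, thetas and tight handcuffs with no balanced cycle are circuits, and if $M$ is simple then the loops of $G$ form an independent set.
We use these remarks without comment.

We shall often compare two frameworks.
We say that $K$ \emph{is a subgraph of} $G$ if some isomorphism from $K$ to a subgraph of $G$ fixes every edge, and we then identify the vertices of $K$ with their images.

\subsection{Frame and lifted-graphic matroids}
Throughout, $\Mm$ is one of the three classes, and ``excluded minor'' refers to $\Mm$.
If $\Mm$ is the class of frame matroids, call a bracelet \emph{bad} when it is dependent.
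If $\Mm$ is the class of lifted-graphic matroids, call it \emph{bad} when it is independent.
For quasi-graphic matroids no bracelet is bad.
An \emph{$\Mm$-graph} is a framework with no bad bracelet.
For the first two classes these are Zaslavsky's biased-graph representations \cite{Z2,Zframe}; see \cite[Sections 5 and 6]{GGW}.
So a matroid is in $\Mm$ if and only if it has an $\Mm$-graph.

Bowler, Funk, and Slilaty \cite{BFS} proved that the unbalanced cycles of a connected framework can be partitioned into classes $\Ll$ and $\Ff$ so that each cycle in $\Ll$ meets each cycle in $\Ff$, and a bracelet is dependent exactly when its cycles are in $\Ll$.

\begin{lem} \label{lem:bad}
Let $G$ be a framework.
\begin{enumerate}[\upshape(a)]
\item If $G$ is connected, $C_1\cup C_2$ is a bad bracelet, and $C$ is an unbalanced cycle disjoint from $C_2$, then $C\cup C_2$ is a bad bracelet.
\item Let $f$ be a link. The bad bracelets of $G/f$ are the sets $B-f$, where $B$ is a bad bracelet of $G$ that contains $f$ or misses an end of $f$.
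\end{enumerate}
\end{lem}

\begin{proof}
In (a), the three cycles lie in the same one of $\Ll$ and $\Ff$.
For (b), the pairs of disjoint cycles of $G/f$ arise in the stated way from those of $G$.
A link is not spanned by a subgraph missing one of its ends.
So the contraction does not affect whether either cycle, or their union, is dependent.
\end{proof}

\subsection{Anchors and ears}
A vertex $v$ of a framework \emph{anchors} an edge $g$ if $g\notin H_v$.
A link is anchored at its two ends and nowhere else.
A loop is anchored at its vertex or nowhere.
In a connected framework for a simple matroid, at most one edge has no anchor.
Indeed, such an edge is a loop lying in a dependent bracelet, so it belongs to $\Ll$, and any two loops in $\Ll$ form a dependent set.

Let $K$ be a connected balanced subgraph of a framework.
An \emph{ear} of $K$ is a path that meets $K$ only in its two distinct ends.
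An ear $Y$ is \emph{unbalanced} if $K\cup Y$ is.
If some cycle of $K\cup Y$ through $Y$ is balanced, then $Y$ adds only $|Y|-1$ to the rank of $K$, and $K\cup Y$ is balanced.
So every cycle of $K\cup Y$ through an unbalanced ear $Y$ is unbalanced.
The same count shows that an unbalanced cycle with at least two vertices in $K$ contains an unbalanced ear of $K$.

\subsection{Restoring a deleted element}
Excluded minors for all three classes are simple, and those for frame and for quasi-graphic matroids are connected \cite[Lemmas 1.1 and 1.2]{FM}.

\begin{lem} \label{lem:complete}
Let $M$ be an excluded minor, and suppose that $e$ is spanned by a connected restriction of $M\del e$ with at least three elements.
Then $M\del e$ has a connected $\Mm$-graph $G'$.
Let
\[ U=\{w\in V(G') : e\notin\cl(E(G'-w))\}. \]
If $|U|\le 2$, then we obtain a framework $G$ for $M$ by adding $e$ to $G'$ as a link with ends $U$ when $|U|=2$, as a loop at $U$ when $|U|=1$, and as a loop at any vertex when $U=\emptyset$.
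\end{lem}

\begin{proof}
For lifted-graphic matroids, identifying vertices from different components makes any $\Mm$-graph connected.
For the other two classes $M$ is connected, and hence so is $M\del e$.
A connected frame matroid has a connected $\Mm$-graph, since its circuits are connected subgraphs.
A connected quasi-graphic matroid has one by \cite[Corollary 4.7]{BFS}.

We have $r(M)=r(M\del e)\le|V(G)|$.
For every vertex $w$ we have $\cl(E(G-w))=\cl(E(G'-w))$, and this flat contains no link of $G$ at $w$.
So (F1) and (F2) hold, and (F3) follows.
\end{proof}

We call a framework $G$ obtained in this way a \emph{completion at $e$}.
Since $M\notin\Mm$, \emph{a completion at $e$ has a bad bracelet, and all its bad bracelets contain $e$}.
For quasi-graphic matroids, then, no completion exists.

\subsection{Overview}
An excluded minor with many elements has a long line, or else has a restriction with a highly connected simple framework.
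In Section \ref{sec:quasi} we find a completion at each element of such a line or restriction.
This proves Theorem \ref{thm:upper} for quasi-graphic matroids.
The tactic of showing that an excluded minor for a subclass is itself quasi-graphic appears in \cite{DFGR}.
Recognising vertices from the connectivity of hyperplanes is a standard device, used for instance in \cite{Chen,CG}.

For the other two classes we compare completions at different elements.
There may be very many of them, but Lemma \ref{lem:transfer} will show that, as far as bad bracelets are concerned, they are of at most three kinds.
Four completions then give a contradiction.
In Section \ref{sec:construct} we construct excluded minors by spoiling all three kinds at once.

\section{Quasi-graphic matroids} \label{sec:quasi}

The lemmas of this section hold for all three classes.

\begin{lem} \label{lem:line}
Let $L$ be a line with at least five points in an excluded minor, and let $e\in L$.
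There is a completion at $e$ in which two elements of $L-e$ are links joining the same vertices $u$ and $v$, and $e$ has no end outside $\{u,v\}$.
\end{lem}

\begin{proof}
Take $G'$ as in Lemma \ref{lem:complete}.
At most two elements of $L-e$ are loops, so at least two are links.
If these two formed a forest, then $L-e$ would be balanced, and so would have at most three elements.
Hence they have the same ends $u$ and $v$.
They span $e$, so $U\subseteq\{u,v\}$.
\end{proof}

A \emph{core} of $M$ is a simple 15-connected framework $K$ for a restriction of $M$, such that either $K$ is balanced or $K-X$ is unbalanced for every set $X$ of at most five vertices.

\begin{lem} \label{lem:core}
Let $M$ be an excluded minor of rank $r$ in which no line has more than six points.
If $|E(M)|>224r$, then $M$ has a core.
\end{lem}

\begin{proof}
Take a framework for a single-element deletion of $M$.
It has at most $r$ loops, and at most six links between any two vertices.
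So its underlying simple graph has more than $37r$ edges.
A forest has at most $r$ edges, so some component of this simple graph, with $n$ vertices say, has more than $37(n-1)$ edges.
In particular $n>74$.

Mader \cite{Mader} proved that a simple graph with $n\ge 2k-1$ vertices and more than $(2k-3)(n-k+1)$ edges has a $k$-connected subgraph.
So there is a 20-connected subgraph.
Either it is a core, or deleting at most five of its vertices leaves a balanced core.
\end{proof}

The next two lemmas show that a highly connected framework is almost determined by its matroid.

\begin{lem} \label{lem:hyperplane}
Let $G$ be a connected framework for $N$, and let $X$ be a hyperplane such that $N|X$ is 3-connected and $|X|\ge4$.
Then either $X=H_w$ for some vertex $w$, or $X$ is balanced and $G$ is not.
\end{lem}

\begin{proof}
The subgraph $X$ is connected, except possibly for one loop, and that loop is not a coloop of $N|X$.
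So some component $J$ of $X$ spans $X$, and $J$ is balanced if and only if $X$ is.
If $J$ and $G$ are both balanced or both unbalanced, then comparing ranks shows that $J$ misses exactly one vertex $w$.
Then $X\subseteq H_w\ne E(N)$, so $X=H_w$.
\end{proof}

\begin{lem} \label{lem:rigid}
Let $K$ and $G$ be frameworks for $N$, where $K$ is a simple graph.
\begin{enumerate}[\upshape(a)]
\item If $K$ is balanced and 4-connected, then $K-z$ is a subgraph of $G$ for some vertex $z$.
\item If $K$ is 6-connected, and remains unbalanced after deleting any four vertices, then $K$ is a subgraph of $G$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (a), $N$ and each $N|E(K-v)$ are 3-connected.
We first show that in case (b), $N|E(J)$ is 3-connected whenever $J$ is obtained from $K$ by deleting at most two vertices.
Let $(A,B)$ partition $E(J)$, and let $\lambda$ and $\lambda_0$ be its connectivities in $N|E(J)$ and $M(J)$.
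Then $\lambda\ge\lambda_0-1$, and $\lambda\ge\lambda_0$ if one side is unbalanced.
Suppose that $\lambda_0\le2$.
As $J$ is 4-connected, one side has rank at most two in $M(J)$ \cite[Section 8.6]{Oxley}.
Two vertices meet all edges of that side, so the other side is unbalanced.
Thus $\lambda\ge\min(2,\lambda_0)$ in all cases, and $N|E(J)$ inherits 3-connectivity from $M(J)$.

In either case $G$ is connected, apart from isolated vertices and perhaps one loop.
Moving that loop into the main component preserves (F1) and (F2).
As $K$ has no loops, we may therefore assume that $G$ is connected.
Apply Lemma \ref{lem:hyperplane} to each hyperplane $E(K-v)$.
Suppose that each of them is the flat $H_{v'}$ of a vertex $v'$ of $G$.
Then every edge $uv$ of $K$ is anchored at $u'$ and $v'$ in $G$, so $K$ is a subgraph of $G$.

Otherwise some $E(K-z)$ forms a connected balanced subgraph $G_0$ of $G$.
In case (a), $G_0=K-z$ by Whitney's uniqueness theorem for 3-connected graphs.
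In case (b), apply Lemma \ref{lem:hyperplane} to $G_0$ and the hyperplanes $E(K-z-v)$ of $N|E(K-z)$.
Only the first outcome can occur, so again $G_0=K-z$.
This is impossible, as $K-z$ is unbalanced.
\end{proof}

\begin{lem} \label{lem:corecomplete}
Let $K$ be a core of an excluded minor $M$, and let $e=uv$ be an edge of $K$.
There is a completion $G$ at $e$ with the following property.
If $K$ is unbalanced, then $K$ is a subgraph of $G$.
If $K$ is balanced, then it has a vertex $z$ such that $K-z$ is a subgraph of $G$, and $e$ is incident in $G$ with each vertex of $\{u,v\}-z$.
\end{lem}

\begin{proof}
Take $G'$ and $U$ as in Lemma \ref{lem:complete}, and apply Lemma \ref{lem:rigid} to $K-e$.
We find that $K^--e$ is a subgraph of $G'$, where $K^-=K$ if $K$ is unbalanced, and $K^-=K-z$ for some vertex $z$ if $K$ is balanced.

Suppose that $e$ is an edge of $K^-$.
For $w\notin\{u,v\}$, deleting $e$ from $K^--w$ does not lower the rank, so $w\notin U$.
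The set $E(K^--u)+e$ spans $K^-$, which includes links of $G'$ at $u$.
So $u\in U$, and likewise $v\in U$.
Hence $U=\{u,v\}$, as required.

Now suppose that $K$ is balanced and $z=u$.
If $U\subseteq\{v\}$, add $e$ as a loop at $v$.
Otherwise let $w\in U-v$; we show that $U=\{v,w\}$.
Every edge $g=zy$ of $K$ with $y\notin\{v,w\}$ is incident with $w$ in $G'$.
For if not, then $g$ and a $y$--$v$ path of $K-z-w$ would lie in $G'-w$ and span $e$.

Let $x\ne w$ be a vertex of $G'$.
Choose distinct edges $g=zy$ and $g'=zy'$ of $K$ with $y,y'\notin\{v,w,x\}$, and a $y$--$y'$ path $P$ of $K-z-w$.
The circuit $P+g+g'$ has no vertex of degree one in $G'$.
So in $G'$ the edges $g$ and $g'$ join $w$ to $y$ and $y'$ in some order, and $g$ is not incident with $x$.
Let $Q$ be a $y$--$v$ path of $K-z$, avoiding $x$ if $x\ne v$.
Then $Q+g+e$ is a circuit.
If $x\ne v$, then $Q+g$ lies in $G'-x$, so $x\notin U$.
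If $x=v$, then exactly one edge of $Q+g$ lies outside $\cl(E(G'-v))$, so $v\in U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper} for quasi-graphic matroids]
An excluded minor has no completion.
So it has no line with five or more points, by Lemma \ref{lem:line}, and no core, by Lemma \ref{lem:corecomplete}.
Now apply Lemma \ref{lem:core}.
\end{proof}

\section{Frame and lifted-graphic matroids} \label{sec:framelift}

From now on, $\Mm$ is the class of frame matroids or the class of lifted-graphic matroids.
We begin with lines.

\begin{thm} \label{thm:line}
No line of an excluded minor $M$ has more than six points.
\end{thm}

\begin{proof}
Let $L$ be a line with at least five points, and let $e\in L$.
Take $G$, $u$, and $v$ from Lemma \ref{lem:line}, and let $D$ be the unbalanced cycle formed by the two links given there.
By Lemma \ref{lem:bad}(a), no bad bracelet has a cycle missing both $u$ and $v$, since $D$ could replace the other cycle, which contains $e$.
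So $e$ is a loop, at $u$ say.
Every unbalanced cycle missing $u$ forms a bad bracelet with $e$.
Hence every unbalanced cycle meets $\{u,v\}$.

Let $C_v$ form a bad bracelet with $e$.
Since $E(G-v)-e$ spans the unbalanced loop $e$, it contains an unbalanced cycle $C_u$.
The cycles $C_u$ and $C_v$ meet, or else they would form a bad bracelet without $e$.
So $C_u-u$ and $C_v-v$ lie in one component of the balanced graph $G-u-v$.
Let $F$ be a spanning tree of that component.
Let $A$ consist of the two edges of $C_u$ at $u$ and the two edges of $C_v$ at $v$.
Each of these pairs is an unbalanced cycle of $G/F$.
So $F$ is skew to $L$, and in $M/F$ the following hold: $L\cup A$ has rank three, $L$ spans no element of $A$, and any three elements of $A$ are independent.

Now let $e^*$ be any element of $L$, with $G^*$, $u^*$, $v^*$, and $D^*$ as in the first paragraph.
Since $F\cup D^*$ is independent and every unbalanced cycle meets $D^*$, the set $F$ is a forest of $G^*$ with no $u^*$--$v^*$ path.
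Consider the framework $G^*/F$, whose unbalanced cycles still all meet $\{u^*,v^*\}$.
Each $a\in A$ is a link with an end outside $\{u^*,v^*\}$.
As $D^*+a$ spans $A$, all elements of $A$ have the same anchors outside $\{u^*,v^*\}$.
There is just one such anchor $w$, since otherwise $A$ would contain an unbalanced cycle missing $u^*$ and $v^*$.
Three parallel links are dependent, so two elements of $A$ join $w$ to $u^*$.
These two span the loop $e^*$.

Thus in $M/F$ every element of $L$ is spanned by one of the six pairs from $A$.
Each pair spans at most one element of $L$, so $|L|\le6$.
\end{proof}

Let $K$ be a connected balanced subgraph of a framework $G$ for $M$.
A \emph{double ear} of $K$ is the union of two disjoint unbalanced ears, each with at least two edges.
Its four edges incident with $K$ are its \emph{terminal edges}.
The two ears divide these into two pairs, and this division is the \emph{pairing} of the double ear.
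There are three possible pairings.

Write $\bar G$ for the framework for $M/E(K)$ obtained by contracting $K$ to a single vertex $k$.
A double ear becomes tight handcuffs in $\bar G$, centred at $k$.

\begin{lem} \label{lem:double}
Let $K$ be a connected balanced subgraph of frameworks $G$ and $G'$ for $M$, and let $S$ be a double ear of $K$ in $G$.
Suppose that each terminal edge has exactly one end in $K$ in $G'$, the same one as in $G$.
Then $S$ is a double ear of $K$ in $G'$, with the same terminal edges.
\end{lem}

\begin{proof}
The set $S$ is a circuit of $M/E(K)$, and it has degree at least four at $k$ in $\bar G'$.
The only such circuits are tight handcuffs centred at $k$.
\end{proof}

The pairing need not be the same in the two graphs.
The next lemma, on which the rest of the paper depends, says that the pairing is all that matters.

\begin{lem} \label{lem:transfer}
Let $G$ be a framework and $G'$ an $\Mm$-graph for a matroid $M$, and let $K$ be a simple 2-connected subgraph of both.
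Suppose that each cycle of each bad bracelet of $G$ has at least two vertices in $K$, and that either
\begin{enumerate}[\upshape(a)]
\item $K-v$ is unbalanced for every vertex $v$; or
\item $K$ is balanced, and some set $S$ is a double ear of $K$ in both graphs, with the same terminal edges, attached at the same vertices of $K$, and with the same pairing.
\end{enumerate}
Then $G$ has no bad bracelet.
\end{lem}

\begin{proof}
Suppose that $B=C_1\cup C_2$ is a bad bracelet of $G$.
In case (a), put $S=\emptyset$.
Choose this counterexample with $|E(M)|$ minimum and, subject to that, with $|B-S|$ minimum.
Then $E(M)=E(K)\cup S\cup B$.
After discarding isolated vertices, $G$ is connected and has no loops.
In both graphs $K\cup S$ is connected and unbalanced.
Call the vertices of $S$ outside $K$ \emph{inner}.
The two graphs have the same number of inner vertices.

\begin{claim} \label{cl:span}
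$K\cup S$ spans $M$, and each vertex of $K$ anchors the same edges in $G$ as in $G'$.
\end{claim}

\begin{subproof}
Suppose that $f\in B-\cl(K\cup S)$.
In each graph, $f$ has an end outside $K\cup S$.
If $f$ is a link of $G'$, then contracting $f$ in both graphs gives a smaller counterexample, by Lemma \ref{lem:bad}(b).
If $f$ is a loop of $G'$, then it forms an independent bracelet with a cycle of $K\cup S$, so $\Mm$ is the class of frame matroids.
The usual rule for contracting such a loop (delete its vertex, and turn the links there into loops) gives an $\Mm$-graph for $M/f$ that contains $K\cup S$.
Together with $G/f$, this is again a smaller counterexample.

For $v\in V(K)$, the subgraph $(K\cup S)-v$ has the same edge set in both graphs.
It is connected and unbalanced, and has $r(M)-1$ vertices.
So its closure is $H_v$ in both graphs.
\end{subproof}

\begin{claim} \label{cl:cycle}
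In $G'$, the set $B$ is a single cycle made of links, and $K\cup B$ is connected and unbalanced.
\end{claim}

\begin{subproof}
Let $X$ and $X'$ be the sets of inner vertices of $G$ and $G'$ that anchor an edge of $B$.
From $G$ we see that $r(K\cup B)=|V(K)|+|X|$.
In $G'$, walk along each ear, and on reaching an inner vertex $w\notin X'$, add to $K\cup B$ the edge just traversed.
Each addition raises the rank, because it is the first edge of the set to be anchored at $w$.
Hence $r(K\cup B)\le|V(K)|+|X'|$, and so $|X'|\ge|X|$.

Deleting an edge of $B-E(K)$ from the subgraph $K\cup B$ of $G$ leaves it connected and unbalanced.
So no such edge is a coloop of $M|(K\cup B)$.
Therefore each vertex of $X'$ anchors at least two edges of $B$.

Now count pairs consisting of an edge of $B$ and one of its anchors.
There are exactly $2|B|$ in $G$, and at most $2|B|$ in $G'$.
The vertices of $K$ contribute equally to both counts, and each vertex of $X$ contributes two.
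It follows that $|X'|=|X|$, that every edge of $B$ is a link of $G'$, and that $B$ is a union of disjoint cycles of $G'$.

The set $B$ is a circuit if $\Mm$ is the class of frame matroids, and is independent otherwise.
In either case, two of these cycles would form a bad bracelet of $G'$.
So there is only one.
Finally, $K\cup B$ is connected in $G'$, and its rank equals its number of vertices.
\end{subproof}

Thus every edge is a link in both graphs, and has the same ends in $K$ in both.
In case (a) there are no inner vertices, so $B$ is the same subgraph of $G'$ as of $G$, contrary to Claim \ref{cl:cycle}.
So we are in case (b).

Let the ears be $S_1,S_2$ in $G$ and $S_1',S_2'$ in $G'$.
Label the terminal edges so that $\tau_1,\tau_2\in S_1\cap S_1'$ and $\tau_3,\tau_4\in S_2\cap S_2'$.
Put $R=B-(E(K)\cup S)$.
In either graph, an edge of $R$ whose ends are inner vertices of the same ear is a \emph{chord}, and the subpath of the ear between those ends is its \emph{interval}.
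A set of edges is \emph{even} in a graph if it has even degree at every vertex.

\begin{claim} \label{cl:chord}
If $g$ is a chord of an ear $Y$ in either graph, with interval $I$, then the ear $(Y-I)+g$ is balanced.
\end{claim}

\begin{subproof}
Otherwise $S^*=(S-I)+g$ is a double ear in that graph, and hence in both by Lemma \ref{lem:double}.
So $I+g=S\sd S^*$ is even in both $\bar G$ and $\bar G'$, and it has no edge at $k$.
Hence $g$ is a chord with interval $I$ in both graphs, and $S^*$ has the same pairing as $S$ in both.
By minimality, $E(M)=E(K)\cup S^*\cup B$, so $I\subseteq B$.
Then $I+g$ is a cycle of $G$ that lies in $B$ and misses $K$, a contradiction.
\end{subproof}

\begin{claim} \label{cl:even}
For each $g\in R$ there is a set $Z_g$, with $g\in Z_g\subseteq S+g$, that is even in both $\bar G$ and $\bar G'$.
If $g$ is a chord in $G$, we may choose $Z_g$ so that its terminal edges are $\tau_1$ and $\tau_2$.
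\end{claim}

\begin{subproof}
If $g$ has both ends at $k$, take $Z_g=\{g\}$.
If it has one end at $k$, then in $\bar G$ it forms a theta with one of the two cycles of $S$.
Some cycle through $g$ in this theta is unbalanced.
Let $Z_g$ be its union with the other cycle of $S$.
This is a circuit with degree four at $k$ in both graphs, so it forms tight handcuffs in both.

Now let both ends of $g$ be inner.
Suppose that in one of $\bar G$ and $\bar G'$ there is a balanced cycle $Z\subseteq S+g$ through $k$.
Then $g\in Z$, and in the other graph $Z$ is a circuit with degree two at $k$.
If $Z$ is not even there, then both ends of $g$ have degree three in $Z$, so $Z$ contains every ear that meets $g$.
Thus $g$ is a chord, and $Z$ consists of $g$ and its ear.
By Claim \ref{cl:chord}, $Z$ then properly contains a circuit, which is impossible.
So $Z$ is even in both graphs, and so is $Z\sd S$.
By Claim \ref{cl:chord}, this covers all chords, and one of $Z$ and $Z\sd S$ has the required terminal edges.

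In the remaining case $g$ joins the two ears in both graphs, and $S+g$ contains no balanced cycle of $\bar G$ or $\bar G'$.
In either graph, let $\sigma_i$ be the path of $S$ that starts at $k$ with $\tau_i$ and stops at the first end of $g$.
The theta $(S+g)-\sigma_i$ is the unique circuit of $M/E(K)$ in $(S+g)-\tau_i$.
So $\sigma_i$ is the same set in both graphs.
Take $Z_g=(\sigma_1\cup\sigma_3)+g$.
\end{subproof}

Since $Z_g$ is even, it contains exactly one of $\tau_1$ and $\tau_2$ if and only if $g$ has exactly one end in the interior of the first ear.
So the same edges of $R$ have this property in both graphs, and the two graphs have the same chords.
A chord may, however, belong to different ears in the two graphs.
Let $g$ be a chord with interval $I_g$ in $G$.
Then
\begin{equation} \label{eq:chord}
Z_g-g=\begin{cases} S_1-I_g & \text{if $g$ is a chord of $S_1$,}\\ S_1\cup I_g & \text{if $g$ is a chord of $S_2$,}\end{cases}
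\end{equation}
and the corresponding statement holds in $G'$.

Let $\Sigma$ be the set of edges of $G$ with exactly one end in $C_1$.

\begin{claim} \label{cl:parity}
$|\Sigma\cap S_1|$ and $|\Sigma\cap S_1'|$ have different parities.
\end{claim}

\begin{subproof}
The binary cycle space of $G'$ is generated by the cycles of $K$ together with the sets $Z_g$, $S$, and $S_1'$, each made even by adding edges of $K$.
All these generators but the last are also even in $G$, and so meet the cut $\Sigma$ in an even number of edges.
The last becomes even in $G$ when $S_1'$ is replaced by $S_1$.
So if the claim fails, then every even set of $G'$ has even intersection with $\Sigma$.

Take a path in $K$ from $C_1$ to $C_2$.
It has an odd number of edges in $\Sigma$.
By Claim \ref{cl:cycle}, its ends are joined in $G'$ by a path in $B$, which has no edge in $\Sigma$.
The symmetric difference of the two paths gives a contradiction.
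\end{subproof}

\begin{claim} \label{cl:cross}
In both graphs every inner vertex lies on $B$.
In $G$, every non-terminal edge of $S-B$ joins $C_1$ to $C_2$.
\end{claim}

\begin{subproof}
In either graph, an edge lies outside $\cl(K\cup B)$ exactly when it has an end outside $K\cup B$.
No non-terminal edge of $S$ does so, since contracting it would give a smaller counterexample.
So an inner vertex off $B$, in either graph, is the middle vertex of an ear with two edges.
Those two edges lie outside $\cl(K\cup B)$, so their inner ends in the other graph are also off $B$, and the corresponding ear there also has two edges.
Then $S_1=S_1'$, contrary to Claim \ref{cl:parity}.

Suppose that a non-terminal edge $f\in S-B$ has both ends on $C_1$, say.
Some cycle through $f$ in the theta $C_1+f$ is unbalanced, and by Lemma \ref{lem:bad}(a) it forms a bad bracelet with $C_2$.
The discarded arc of $C_1$ is not contained in $S$, because $S$ is a forest of $G$.
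This contradicts the minimality of $|B-S|$.
\end{subproof}

By Claim \ref{cl:cross}, the sets $\Sigma$ and $S-B$ contain the same non-terminal edges of $S$.
So Claim \ref{cl:parity} gives $|S_1-B|\ne|S_1'-B|$.
By the symmetry between the two ears, we may assume that
\[ d=|S_1'-B|-|S_1-B|>0. \]
In either graph, $B$ and $S$ both have degree two at each inner vertex.
So each inner vertex meets as many edges of $R$ as of $S-B$.
Sum this over the interior of the first ear in each graph, and subtract.
The contributions of $\tau_1$ and $\tau_2$ cancel, as do those of edges of $R$ with exactly one end in that interior.
We find that $S_1'$ has $d$ more chords than $S_1$.

Let $Q$ be the set of edges that are chords of $S_2$ in $G$ and of $S_1'$ in $G'$.
Then $Q\ne\emptyset$, and \eqref{eq:chord} gives $S_1\cup I_g\subseteq S_1'$ for each $g\in Q$.
A chord changing ears in the opposite direction would give $S_1'\subseteq S_1$, so there is none.
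Thus, with $\Delta=S_1'-S_1$, we have $|Q|=d=|\Delta-B|$.

The set $Q\cup(\Delta\cap B)$ therefore has $|\Delta|$ edges.
In the cycle matroid $M(G)$ it is spanned by the forest $\Delta$, since $I_g\subseteq\Delta$ for each $g\in Q$.
It is also a forest of $G$, since it lies in $B$ and misses $K$.
Hence it spans $\Delta$ in $M(G)$.
So each edge of $\Delta$ has both ends on $C_1$ or both ends on $C_2$.
Claim \ref{cl:cross} now gives $\Delta\subseteq B$, so $d=0$, a contradiction.
\end{proof}

To apply Lemma \ref{lem:transfer} to a core, we need bad bracelets to meet the core in many vertices.

\begin{lem} \label{lem:nine}
Let $K$ be a balanced core of an excluded minor, and let $e=uv$, $G$, and $z$ be as in Lemma \ref{lem:corecomplete}.
Then each cycle of each bad bracelet of $G$ has at least nine vertices in $K-z$.
\end{lem}

\begin{proof}
Call a $u$--$v$ path of $K-e$ \emph{proper} if $z$ is not an internal vertex of it, and all its edges have an anchor in $G$.
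Let $C_1\cup C_2$ be any bad bracelet, with $e\in C_1$.
We first show that $C_2$ meets $V(P)-z$ for every proper path $P$.

Suppose not.
The edges of $P$ not at $z$ lie in $G-V(C_2)$, as does $e$.
If $P$ has an edge $g$ at $z$, then $g$ is spanned by $(P-g)+e$, so it has no anchor on $C_2$.
As $g$ does have an anchor, it too lies in $G-V(C_2)$.
Since $P$ spans $e$, the set $E(G-V(C_2))-e$ spans $C_1$, and so it contains an unbalanced cycle.
Lemma \ref{lem:bad}(a) gives a bad bracelet without $e$, a contradiction.

There are 14 internally disjoint $u$--$v$ paths in $K-e$, and at least 12 of them are proper.
The vertices of $\{u,v\}-z$ lie on $C_1$.
So $C_2$ has at least 12 vertices in $K-z$.

Suppose that $C_1$ has at most eight vertices in $K-z$.
Then $J=K-z-V(C_1)$ is 6-connected, and $C_2$ contains an unbalanced ear $Y$ of $J$.
As $K$ has minimum degree at least 15, it has edges $uu'$ and $vv'$, both anchored in $G$, such that $u'$ and $v'$ are distinct vertices of $J-V(Y)$.
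Every 6-connected graph is 2-linked \cite{Jung}.
So $J$ contains a path $Q$ joining the ends of $Y$, and a $u'$--$v'$ path disjoint from $Q$.
By Lemma \ref{lem:bad}(a), $Y\cup Q$ forms a bad bracelet with $C_1$.
But $Y\cup Q$ misses a proper path, a contradiction.
\end{proof}

\begin{thm} \label{thm:nocore}
An excluded minor $M$ has no core.
\end{thm}

\begin{proof}
Let $K$ be a core.
All completions below are taken from Lemma \ref{lem:corecomplete}.

Suppose that $K$ is unbalanced.
Take a completion $G_1$ at an edge $e_1$ of $K$.
Each cycle of each bad bracelet of $G_1$ has at least two vertices in $K$.
This is clear for the cycle through $e_1$.
If the other cycle had at most one, it would be disjoint from an unbalanced cycle of $K-e_1$, giving a bad bracelet without $e_1$.
Choose a bad bracelet $B_1$ of $G_1$, an edge $e_2\in E(K)-B_1$, and a completion $G_2$ at $e_2$.
Then $G_1-e_2$, $G_2-e_2$, and $K-e_2$ contradict Lemma \ref{lem:transfer}(a).

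So $K$ is balanced.
For $j=1,2,3,4$ in turn, choose an edge $e_j$ of $K$ lying in none of $B_1,\dots,B_{j-1}$, a completion $G_j$ at $e_j$ with its vertex $z_j$, and a bad bracelet $B_j$ of $G_j$.
The choice of $e_j$ is possible, because $K-\{z_1,\dots,z_{j-1}\}$ has minimum degree at least 12, and each earlier bracelet has at most two of its edges at any vertex.

Obtain $K'$ from $K$ by deleting the vertices $z_1,\dots,z_4$ and the edges $e_2,e_3,e_4$.
Then $K'$ is 8-connected, and is a subgraph of every $G_j$.
By Lemma \ref{lem:nine}, each cycle of $B_1$ contains an unbalanced ear of $K'$.
Let $T$ be the set of the four ends of these two ears.
Choose a matching in $K'$ from $T$ to $V(K')-T$, and add it to the two ears.
The result is a double ear $S$ in $G_1$ of the 4-connected graph $K^*=K'-T$, and $S$ contains none of $e_2,e_3,e_4$.
Its terminal edges belong to $K'$.
So, by Lemma \ref{lem:double}, $S$ is a double ear of $K^*$ in every $G_j$.

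There are only three pairings, so for some $i<j$ the set $S$ has the same pairing in $G_i$ and $G_j$.
By Lemma \ref{lem:nine}, each cycle of each bad bracelet of $G_i$ has at least $9-3-4=2$ vertices in $K^*$.
Now $G_j-e_j$ is an $\Mm$-graph for $M\del e_j$, while $G_i-e_j$ has the bad bracelet $B_i$.
This contradicts Lemma \ref{lem:transfer}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper} for frame and lifted-graphic matroids]
Combine Theorems \ref{thm:line} and \ref{thm:nocore} with Lemma \ref{lem:core}.
\end{proof}

\section{Families of excluded minors} \label{sec:construct}

Let $B$ be a set of $r(N)$ elements of a matroid $N$, such that $B-f+g$ is a basis for all $f\in B$ and $g\notin B$.
Then $B$ is a circuit-hyperplane or a \emph{free basis}.
We may \emph{relax} it to a basis in the first case, or \emph{tighten} it to a circuit-hyperplane in the second.
The result is a matroid, and the rank of no other set changes \cite[Section 2]{CW}.

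Chen and Whittle \cite{CW} applied these operations to spanning pairs of disjoint induced cycles, in graphs with exponentially many such pairs.
Chen and Geelen \cite{CG} obtained their excluded minors by applying them to two complementary sets in a matroid with two graphs.
We follow their method, using three graphs.
The new ingredient is that Lemma \ref{lem:transfer} certifies non-membership from one small part of the graph, which leaves us free to choose the rest.

We first describe that part.
Take vertex set $\mathbb Z_{48}$, join vertices that differ by 1, 2, or 3, and colour each vertex by its residue modulo 4.
Each pair of colours $\{j,k\}$ induces a cycle.
Number the six pairs $s=0,\dots,5$, and delete from the $s$th cycle its edge within $\{8s,\dots,8s+3\}$, leaving a path $W_{jk}$.
Let $K_0$ be the union of these six paths.

\begin{lem} \label{lem:block}
$K_0$ is 4-connected.
\end{lem}

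\begin{proof}
Let $X$ be a set of at most three vertices, and let $j$ be a colour not occurring in $X$.
Every vertex of another colour has a neighbour of colour $j$.
So it is enough to show that colour class $j$ lies in one component of $K_0-X$.
This is clear if some $W_{jk}$ misses $X$.

Otherwise each of the three paths $W_{jk}$ loses one vertex.
Each then divides the cyclically ordered class $j$ into at most two arcs, and each arc lies in one component.
The deleted edge of the corresponding cycle is a point of division, and these three points are different.
So the three paths do not all give the same division into two arcs, and the result follows.
\end{proof}

Let $\Gamma$ be a simple graph with four pairwise non-adjacent \emph{terminals} $t_0,\dots,t_3$.
For $\{i,j,k\}=\{1,2,3\}$, an \emph{$i$-linkage} is the edge set of two disjoint induced paths that together cover $V(\Gamma)$, one from $t_0$ to $t_i$ and the other from $t_j$ to $t_k$.
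Every edge outside a linkage joins its two paths.
A \emph{scheme} consists of such a graph $\Gamma$ and, for each $i$, a non-empty family $\Tt_i$ of $i$-linkages, such that
\begin{enumerate}[(S1)]
\item each edge lies in every member of some $\Tt_i$, and in no member of some $\Tt_j$; and
\item $K_0$ is a subgraph of $\Gamma$ containing no terminal, and each member of $\Tt_i$ meets $E(K_0)$ in $W_{0i}\cup W_{jk}$, where $\{i,j,k\}=\{1,2,3\}$.
\end{enumerate}

\begin{lem} \label{lem:scheme}
Each scheme gives a quasi-graphic excluded minor $M$ for $\Mm$, with ground set $E(\Gamma)$ and rank $|V(\Gamma)|-2$.
The cycle matroid of $\Gamma-\{t_0,\dots,t_3\}$ is a restriction of $M$.
Different schemes on the same graph and terminals give different matroids.
\end{lem}

\begin{proof}
Work in the vector space with basis $V(\Gamma)$.
For frame matroids use the real field, and put $x=t_0+t_1+t_2-3t_3$.
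For lifted-graphic matroids use $\mathrm{GF}(2)$, and put $x=t_0+t_1+t_2+t_3$.
Represent each edge $ab$ by $a-b$, and let $N$ be the matroid of these vectors modulo $x$.
As $\Gamma$ is connected, $r(N)=|V(\Gamma)|-2$.

Obtain $G_i$ from $\Gamma$ by identifying $t_0$ with $t_i$, and the other two terminals with each other.
We show that $G_i$ is an $\Mm$-graph for $N$.
Let $x'$ be the part of $x$ supported on $\{t_0,t_i\}$.
In the real case, $x'$ has non-zero coordinate sum, so it is not spanned by the edges.
Factoring out $x'$ as well as $x$ therefore leaves $N$ unchanged.
In that quotient the vertices of $G_i$ form a basis, and each edge is minimally spanned by its two ends.
In the binary case, extending $N$ by $x'$ and contracting $x'$ gives $M(G_i)$.

Let $B$ be a linkage and let $g\notin B$, so that $B+g$ is a spanning tree of $\Gamma$.
In the real case, no non-empty proper subset of the coefficients of $x$ sums to zero, so the expansion of $x$ in this tree uses every edge.
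Thus $B+g$ is a circuit, and $B$ is a free basis.
In the binary case the edges of $B$ sum to $x$, and $B$ is a circuit-hyperplane.
All linkages have the same degrees, so no two differ by a single exchange.
We may therefore tighten, or relax, all members of $\Tt_1\cup\Tt_2\cup\Tt_3$ in turn.
Let $M$ be the result.
Its rank function differs from that of $N$ on exactly these sets, and the last two assertions of the lemma follow.

Every linkage has two links at each vertex of $G_i$, so (F1) and (F2) still hold.
Thus $G_i$ is a framework for $M$.
An $i$-linkage is a spanning bracelet of $G_i$, and every other linkage is a Hamiltonian cycle of $G_i$.
So the bad bracelets of $G_i$ are exactly the members of $\Tt_i$.
If $e$ lies in every member of $\Tt_i$, then $G_i-e$ is an $\Mm$-graph for $M\del e$.
If $e$ lies in no member of $\Tt_j$, then $G_j/e$ is an $\Mm$-graph for $M/e$, by Lemma \ref{lem:bad}(b).
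By (S1), every proper minor of $M$ is in $\Mm$.

Suppose that $M$ has an $\Mm$-graph $G'$.
By Lemmas \ref{lem:block} and \ref{lem:rigid}(a), $K_0-z$ is a subgraph of $G'$ for some $z$.
Choose $s$ so that $z\notin\{8s+1,\dots,8s+10\}$, and let $K$ be the complete subgraph of $K_0$ on $\{8s+4,\dots,8s+7\}$.
By (S2), each path of each member of each $\Tt_i$ contains two vertices and one edge of $K$.

Take $B\in\Tt_1$, and put $S=B-E(K)$.
In $\Gamma$, the set $S$ consists of four disjoint paths from the terminals to $K$, whose last edges lie in $K_0-z$.
In each $G_i$ these paths combine into two ears of $K$.
The ears are unbalanced, because a path of $\Gamma$ that misses two terminals is independent in $M$.
So $S$ is a double ear of $K$ in each $G_i$, and all three pairings occur.
By Lemma \ref{lem:double}, $S$ is a double ear of $K$ in $G'$, necessarily with the same pairing as in some $G_i$.
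Lemma \ref{lem:transfer}(b) now says that $G_i$ has no bad bracelet, a contradiction.
\end{proof}

It remains to supply schemes.
Let $n\ge18$.
For $0\le j\le3$, let $V_j$ consist of the terminal $t_j$, the twelve vertices of $K_0$ of colour $j$, five vertices $v_a$ with $0\le a\le19$ and $a\equiv j\pmod4$, and $n-18$ \emph{spare} vertices.
For $j>k$, define a path $P_{jk}$ that alternates between $V_j$ and $V_k$ and covers both, as follows.
It starts at $t_j$ and follows $W_{jk}$.
It then visits the vertices $v_a$ in order of index, visits the spare vertices in any alternating order, and ends at $t_k$.

Let $\Gamma$ be the union of these six paths, and put
\[ B_1=P_{10}\cup P_{32},\qquad B_2=P_{20}\cup P_{31},\qquad B_3=P_{30}\cup P_{21}. \]
These three linkages partition $E(\Gamma)$, so the families $\Tt_i=\{B_i\}$ form a scheme.
We call it a \emph{basic} scheme.
It has $4n$ vertices and $12n-6$ edges.
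Distinct vertices $v_a$ and $v_b$ are adjacent exactly when $|a-b|\le3$.

Every triangle of $\Gamma$ has one edge in each $B_i$.
A \emph{$\Delta$--$Y$ exchange} replaces the edges of such a triangle, lying outside $K_0$, by a new vertex joined to its three vertices, and reroutes each linkage through the new vertex.
Each new edge lies in two of the linkages and joins the two paths of the third.
So the result is a scheme with one more vertex and the same number of edges.
The reverse exchange also gives a scheme.
It applies at a non-terminal vertex of degree three whose neighbours are pairwise non-adjacent and whose edges each lie in two of the linkages.

By making $\Delta$--$Y$ exchanges on some of the triangles $v_8v_9v_{10}$, $v_{11}v_{12}v_{13}$, and $v_{14}v_{15}v_{16}$, we can \emph{pad} a scheme with up to three extra vertices.

\begin{proof}[Proof of Theorem \ref{thm:count}]
By Theorem \ref{thm:upper}, the number of excluded minors of rank $r$ is at most $(224r+1)2^{\binom{224r}{r}}$.
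As $\binom{224r}{r}<609^r$, this is less than $2^{2^{10r}}$.

For the lower bound, write $r=70+4s+d$ with $s\ge1$ and $0\le d\le3$.
Take the basic scheme with $n=18$, and pad it with $d$ vertices.
Make $\Delta$--$Y$ exchanges on $v_4v_6v_7$, $v_3v_4v_5$, and $v_1v_2v_4$, calling the new vertices $w_1$, $w_2$, and $w_3$.
Then make the reverse exchange at $v_4$.
There are now $74+d$ vertices.
The edges $w_1v_6$ and $v_5w_2$ lie in $B_1$ and $B_2$ only, while $v_5v_6$ and $w_1w_2$ lie in $B_3$ only.
In each linkage, its two edges among these four lie on different paths.

Delete these four edges, and put $L_0=\{w_1,v_5\}$ and $L_{2s}=\{v_6,w_2\}$.
Add new pairs of vertices $L_1,\dots,L_{2s-1}$, and join each vertex of $L_{a-1}$ to each vertex of $L_a$ for $1\le a\le2s$.
The graph now has $r+2$ vertices.

Choosing a perfect matching between each two consecutive pairs gives two disjoint induced paths from $L_0$ to $L_{2s}$.
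Changing one of the matchings reverses the way that these paths link $L_0$ to $L_{2s}$.
Complete $B_1$ with a choice that links them as its deleted edges did.
Complete $B_2$ with the opposite matching at every step; this links them in the same way, since $2s$ is even.
Each of the $2^{2s-1}$ choices that link them the other way completes $B_3$ to a 3-linkage.
Let $\Tt_1=\{B_1\}$ and $\Tt_2=\{B_2\}$, and let $\Tt_3$ be any non-empty set of these 3-linkages.
Each new edge lies in exactly one of $B_1$ and $B_2$, so we have a scheme.

Lemma \ref{lem:scheme} gives $2^{2^{2s-1}}-1$ different excluded minors of rank $r$, on a common ground set of at most $3r$ elements.
At most $(3r)!$ of them lie in any isomorphism class.
Since $2s-1\ge(r-75)/2$, there are at least $2^{2^{r/2-38}}$ classes when $r$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:width}]
Write $r=4n-2+d$ with $0\le d\le3$, and pad a basic scheme with $d$ vertices.
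Lemma \ref{lem:scheme} gives an excluded minor $M$ of rank $r$ with $12n-6=3r-3d$ elements.

The paths $P_{10}$ and $P_{20}$ may visit the $m=n-18$ spare vertices of $V_0$ in any two orders.
So we can arrange that $\Gamma-\{t_0,\dots,t_3\}$ has, as a minor, any given union of two Hamiltonian paths on $m$ vertices.
Every cubic graph $J$ with at most $m/3$ vertices is a minor of such a union.
To see this, represent each vertex of $J$ by three consecutive vertices of the first path, represent the edges of $J$ by a matching, and extend that matching to the second path.

There are cubic expanders of every sufficiently large even order \cite{Bollobas}, and their branch-width is linear in their order.
Choose $J$ to be one of these, as large as possible.
A graph with a cycle of length at least two has the same branch-width as its cycle matroid \cite{HM,MT}.
Since $M(J)$ is a minor of $M$, and branch-width does not increase under taking minors, $M$ has branch-width at least $cr$ for an absolute constant $c>0$.
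\end{proof}

\end{document}
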